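\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qpr}{\textsf{QP-Ratio}\xspace}
\newcommand{\opt}{{\sf opt}}
\newcommand{\alg}{{\sf alg}}
\newcommand{\val}{{\sf val}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\otilde}{\widetilde{O}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{On Approximating QP-Ratio without Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a matrix $(a_{ij})$ with zero diagonal, \qpr is the problem
\[
\max_{x\in\{-1,0,1\}^n\setminus\{0\}} \frac{\sum_{i\ne j}a_{ij}x_ix_j}{\sum_i x_i^2}.
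\]
Bhaskara, Charikar, Manokaran and Vijayaraghavan approximated it within a factor $\otilde(n^{1/3})$ by rounding a strengthened semidefinite program. We give a short proof of their theorem that needs only elementary linear algebra. The algorithm takes $\lfloor n^{1/3}\rfloor$ straight steps inside the cube $[-1,1]^n$, freezing one coordinate per step, and then rounds greedily. It is deterministic and has ratio $5n^{1/3}$, with no logarithmic loss. The same steps also lead to a ratio of $6n^{1/4}$ on bipartite instances.
\end{abstract}

\section{Introduction}

Maximizing a quadratic form over $\{-1,1\}^n$ is a standard application of semidefinite programming (SDP), which yields an $O(\log n)$ approximation~\cite{NRT,CW}. The picture changes if variables may also be $0$ and the form is divided by the number of non-zero variables. For an $n\times n$ matrix $A=(a_{ij})$ with zero diagonal, this gives the problem
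\begin{equation}\label{eq:defn}
\qpr:\qquad \opt=\max_{x\in\{-1,0,1\}^n\setminus\{0\}}\val(x),
\qquad\text{where}\quad \val(x)=\frac{x^TAx}{\norm{x}_2^2}.
\end{equation}
It was introduced by Bhaskara, Charikar, Manokaran and Vijayaraghavan~\cite{BCMV}, following Trevisan's work on spectral algorithms for Max Cut~\cite{Tre}.

The main theorem of~\cite{BCMV} is a polynomial time $\otilde(n^{1/3})$ approximation. Its proof solves an SDP with extra constraints, lengthens or removes the short vectors, discards the long ones, and samples the rest to obtain unit vectors. These are then passed to the rounding algorithm of Charikar and Wirth~\cite{CW}, at the cost of a logarithmic factor. We know of no other proof. Spectral algorithms for the same objective were later studied in the setting of signed networks~\cite{BGGOR,TOG}, but their guarantee is of order $\sqrt n$.

\subsection{Our results}

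We give a deterministic $5n^{1/3}$ approximation for \qpr (Theorem~\ref{thm:main}). The proof uses no SDP and no outside rounding theorem. Its idea is that a single walk in the cube produces both an upper bound on $\opt$ and a good fractional solution. After $t$ steps the walk has frozen $t$ coordinates at $\pm1$. If $\lambda$ is the top eigenvalue of the submatrix on the other coordinates, and the entries of $A$ are at most $1$ in magnitude, then $\opt\le\lambda+2t$. Meanwhile the current point rounds to a solution of value about $\lambda\sqrt{t/n}$. Taking $t\approx n^{1/3}$ proves the theorem.

As a by-product, in Section~\ref{sec:bipartite} we remove the logarithmic factors from the $\otilde(n^{1/4})$ approximation of~\cite{BCMV} for bipartite instances. The main theorem does not depend on that section.

Several ingredients come from earlier work. From~\cite{BCMV} we take the use of a single edge as a fallback, the observation that a few variables contribute little to the objective, and rounding in proportion to magnitudes. Bonchi et al.~\cite{BGGOR} apply such a rounding to one eigenvector. Moving until a coordinate reaches the boundary and then freezing it goes back to Beck and Fiala~\cite{BF}, and choosing the endpoint by convexity is the principle of pipage rounding~\cite{AS}. Subag~\cite{Sub} follows extreme eigenvectors of the Hessian to optimize spherical spin glasses, and Sellke~\cite{Sel} does so in the cube with some coordinates fixed. What we add is the observation that a short walk of this kind can replace both the SDP and its rounding.

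\section{Algorithms for QP-Ratio}\label{sec:algo}

Replacing $A$ by $(A+A^T)/2$ does not change~\eqref{eq:defn}, so we take $A$ to be symmetric. If $A=0$ there is nothing to do. Otherwise $n\ge2$, and we scale so that $\max_{i,j}|a_{ij}|=1$. If $|a_{ij}|=1$, then the \emph{edge solution} $e_i+a_{ij}e_j$ has value $1$.

For a proper subset $F$ of $[n]$, define
\[
\lambda(F)=\max\{\val(v): v\in\mathbb{R}^n\setminus\{0\},\ v_i=0\text{ for all }i\in F\},
\qquad \mu(F)=\lfloor\lambda(F)\rfloor.
\]
Thus $\lambda(F)$ is the top eigenvalue of $A$ after the rows and columns in $F$ are deleted. Both quantities are non-negative, since $\val(e_i)=0$, and neither increases when $F$ grows. The floor is there only so that the algorithm can work with rational vectors.

The number $\lambda(\emptyset)$ is the usual eigenvalue relaxation. As pointed out in~\cite{BCMV}, it does badly on a star, where $\lambda(\emptyset)=\sqrt{n-1}$ and $\opt<2$. However, deleting the center of the star brings the eigenvalue down to $0$. Our algorithm looks for such vertices to delete, and it builds a solution out of the eigenvectors it meets along the way.

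\subsection{An $O(n^{1/3})$ algorithm}

First we check that the eigenvalue remains an upper bound after a few deletions, up to an additive error.

\begin{lemma}\label{lem:upper}
For every proper subset $F$ of $[n]$, we have $\opt\le\lambda(F)+2|F|$.
\end{lemma}

\begin{proof}
Let $z$ be an optimal solution and $S$ its support, so that $\norm{z}_2^2=|S|$. The terms of $z^TAz$ with both indices outside $F$ sum to at most $\lambda(F)|S\setminus F|\le\lambda(F)|S|$. Hence
\begin{equation}\label{eq:split}
\opt\le\lambda(F)+\frac1{|S|}\sum_{\substack{i,j\in S\\ i\in F\text{ or }j\in F}}|a_{ij}|.
\end{equation}
The sum has at most $2|F||S|$ terms, each at most $1$.
\end{proof}

The next lemma is the key step. It chooses $F$ together with a long vector in the cube whose value is at least $\mu(F)$.

\begin{lemma}\label{lem:walk}
Given an integer $0\le t<n$, we can find a set $F$ of size $t$ and a point $x\in[-1,1]^n$ such that
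\[
|x_i|=1\ \text{ for all }i\in F,\qquad\text{and}\qquad x^TAx\ge\mu(F)\norm{x}_2^2.
\]
\end{lemma}

\begin{proof}
For $t=0$, take $F=\emptyset$ and $x=0$. Given such a pair $(F,x)$, we show how to enlarge $F$ by one element. Let
\[
q(u)=u^TAu-\mu(F)\norm{u}_2^2,
\]
so that $q(x)\ge0$. Choose $v\neq0$ that vanishes on $F$ and has $q(v)\ge0$. (A top eigenvector of the submatrix outside $F$ will do.) The function $s\mapsto q(x+sv)$ is convex, because its coefficient of $s^2$ is $q(v)$. The line $\{x+sv\}$ meets the cube in a segment containing $x$, so some endpoint $x'$ of this segment has $q(x')\ge q(x)\ge0$.

The coordinates in $F$ have not moved. Since $x'$ is an endpoint, there is an index $i$ with $v_i\ne0$ and $|x'_i|=1$. This index is not in $F$, and $\mu(F\cup\{i\})\le\mu(F)$. So $(F\cup\{i\},x')$ is the required pair.
\end{proof}

It remains to round. The price of doing so is that $\norm{x}_2^2$ in the denominator becomes $\norm{x}_1$.

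\begin{lemma}\label{lem:round}
Given $x\in[-1,1]^n$ with at least one coordinate equal to $\pm1$, we can find a non-zero $y\in\{-1,0,1\}^n$ with $\val(y)\ge x^TAx/\norm{x}_1$.
\end{lemma}

\begin{proof}
Put $r=x^TAx/\norm{x}_1$ and $g(u)=u^TAu-r\norm{u}_1$, so that $g(x)=0$. As $A$ has zero diagonal, $g$ is affine in each single coordinate on $[0,1]$, and also on $[-1,0]$. So we can move the fractional coordinates of $x$, one at a time, to $0$ or to their sign without decreasing $g$. The final vector $y$ is non-zero, since coordinates equal to $\pm1$ are left alone. It satisfies $y^TAy\ge r\norm{y}_1=r\norm{y}_2^2$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, for any rational $n\times n$ matrix $A$ with zero diagonal, finds a solution to \qpr of value at least $\opt/(5n^{1/3})$.
\end{theorem}

\begin{proof}
Let $1\le t<n$. Obtain $(F,x)$ from Lemma~\ref{lem:walk}, and round $x$ to $y$ by Lemma~\ref{lem:round}. By Cauchy--Schwarz, and because $\norm{x}_2^2\ge t$,
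\begin{equation}\label{eq:lower}
\val(y)\ \ge\ \mu(F)\frac{\norm{x}_2^2}{\norm{x}_1}\ \ge\ \mu(F)\frac{\norm{x}_2}{\sqrt n}\ \ge\ \mu(F)\sqrt{t/n}.
\end{equation}
Output the better of $y$ and the edge solution, and call its value $\alg$. Then $\alg\ge1$, and Lemma~\ref{lem:upper} gives
\[
\opt\ \le\ \mu(F)+1+2t\ \le\ \big(\sqrt{n/t}+1+2t\big)\,\alg.
\]
For $t=\lfloor n^{1/3}\rfloor\ge n^{1/3}/2$, the factor is at most $(\sqrt2+3)n^{1/3}<5n^{1/3}$. The routine check of the running time follows.
\end{proof}

\paragraph{Exact arithmetic.}
Only Lemma~\ref{lem:walk} needs comment. Let $A'$ be the submatrix outside $F$. Then $\mu(F)$ is the largest $k\in\{0,\dots,n\}$ for which $A'-kI$ is not negative definite, and Sylvester's determinant criterion finds it. For this $k$, let
$\big(\begin{smallmatrix}C&b\\ b^T&c\end{smallmatrix}\big)$
be the smallest leading principal block of $A'-kI$ that is not negative definite, where $c$ is a scalar. As $C$ is negative definite or empty, the vector $v=(-C^{-1}b,1)$, padded with zeros, has $q(v)=c-b^TC^{-1}b\ge0$.

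This $v$ depends only on $A$ and $F$, and we may scale it to an integer vector of polynomial bit length. A step replaces $x$ by $x+(\pm1-x_i)v/v_i$, so it multiplies a common denominator of the entries of $x$ by $|v_i|$. Thus all numbers have polynomial bit length throughout.

\paragraph{Connection to the SDP.}
The relaxation in~\cite{BCMV} maximizes $\sum_{i,j}a_{ij}\iprod{\ww_i,\ww_j}$ over vectors with $\sum_j\norm{\ww_j}^2=1$ and $|\iprod{\ww_i,\ww_j}|\le\norm{\ww_j}^2$ for all $i,j$. Lemma~\ref{lem:upper} holds for its value too. The terms with both indices outside $F$ sum to at most $\lambda(F)$, as we see by treating each coordinate of the vectors separately. The other terms sum to at most $2|F|\sum_j\norm{\ww_j}^2=2|F|$. So our output is also within $5n^{1/3}$ of the SDP value, and we recover the bound of~\cite{BCMV} on the integrality gap.

\subsection{The bipartite case}\label{sec:bipartite}

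Suppose now that $[n]=L\cup R$ is a partition, and that $a_{ij}=0$ whenever $i$ and $j$ are on the same side.

\begin{theorem}\label{thm:bipartite}
On bipartite instances, \qpr has a deterministic polynomial time $6n^{1/4}$ approximation algorithm.
\end{theorem}

The walk is unchanged, and we only need a better fallback than a single edge. Let $h_{ij}=|a_{ij}|$ if $i\in F$ or $j\in F$, and $h_{ij}=0$ otherwise. By~\eqref{eq:split},
\begin{equation}\label{eq:density}
\opt\le\lambda(F)+D,\qquad\text{where}\quad D=\max_{S\ne\emptyset}\frac1{|S|}\sum_{i,j\in S}h_{ij}.
\end{equation}
As in~\cite{BCMV}, we will put random signs on one side and choose the best signs on the other. We use two standard facts. First, for non-negative rational weights $h_{ij}$, a set $S$ attaining $D$ (a densest subgraph) can be found in polynomial time~\cite{Gol,Cha}. Second, in time polynomial in $m$ one can list vectors in $\{-1,1\}^m$ so that a uniformly random member of the list has unbiased, $4$-wise independent coordinates~\cite{ABI}.

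\begin{lemma}\label{lem:signs}
If $A$ is bipartite and $|F|=t\ge1$, we can find in polynomial time a solution of value at least $D/(2\sqrt{3t})$.
\end{lemma}

\begin{proof}
If $D=0$, the edge solution suffices. Otherwise let $S$ attain $D$. Then
$\sum_{i\in F\cap S}\sum_{j\in S}|a_{ij}|\ge D|S|/2$.
After exchanging $L$ and $R$ if necessary, the sets $P=F\cap S\cap L$ and $Q=S\cap R$ therefore satisfy
\[
\sum_{i\in P}\sum_{j\in Q}|a_{ij}|\ge D|S|/4.
\]
Let $(y_i)_{i\in P}$ be unbiased $4$-wise independent signs. For $j\in Q$, put $Z_j=\sum_{i\in P}a_{ij}y_i$, and choose $y_j=\pm1$ so that $y_jZ_j=|Z_j|$. Set all other coordinates of $y$ to $0$. Since $A$ is bipartite, $y^TAy=2\sum_{j\in Q}|Z_j|$.

We bound $\E|Z_j|$ by the fourth moment method~\cite{Ber}. Expanding gives $\E Z_j^2=\sum_{i\in P}a_{ij}^2$ and $\E Z_j^4\le3(\E Z_j^2)^2$. H\"older's inequality gives $(\E Z_j^2)^3\le(\E|Z_j|)^2\,\E Z_j^4$. Together with $|P|\le t$, these imply
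\[
\E|Z_j|\ \ge\ \Big(\frac13\sum_{i\in P}a_{ij}^2\Big)^{1/2}\ \ge\ \frac1{\sqrt{3t}}\sum_{i\in P}|a_{ij}|.
\]
Thus $\E[y^TAy]\ge D|S|/(2\sqrt{3t})$, while $\norm{y}_2^2\le|S|$ always holds. Trying every sign vector in the list finds the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Run Lemma~\ref{lem:walk} with $t=\lfloor\sqrt n\rfloor\ge\sqrt n/2$. Output the best of the rounded vector, the edge solution and the solution from Lemma~\ref{lem:signs}, and call its value $\alg$. By~\eqref{eq:lower} and~\eqref{eq:density},
\[
\opt\ \le\ \mu(F)+1+D\ \le\ \big(\sqrt{n/t}+1+2\sqrt{3t}\big)\,\alg\ \le\ 6n^{1/4}\,\alg. \qedhere
\]
\end{proof}

\end{document}
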